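\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Almost-prime values at prime arguments]{Almost-prime values of polynomials at prime arguments via the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franze and Kao on almost-prime values, at prime arguments, of a product of $g$ irreducible polynomials of degree $k$. The proof needs no sifting functions and no machine computation. It gives at most $gk+g\log (gk)+8g$ prime factors for all $g$ and $k$, and it matches or improves every entry of their table.
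\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of

\begin{theorem}\label{main}
\normalfont
Let $H=h_1\cdots h_g$ be a product of irreducible polynomials in $\mathbb{Z}[n]$, each of degree $k\ge1$. Assume that, for every prime $\ell$,
\begin{equation}\label{local}
\rho(\ell):=\#\{a \Mod{\ell}: \ell\nmid a,\ \ell\mid H(a)\}<\ell-1 .
\end{equation}
Then, for all sufficiently large $x$,
\begin{equation}\label{count}
\#\{x<p\le 2x:\ \Omega(H(p))\le r\}\gg_H \frac{x}{\log^{g+1}x},
\end{equation}
where
\begin{equation}\label{r}
r=\lfloor gk+g\log (gk)+8g\rfloor .
\end{equation}
The bound \eqref{count} also holds with the values of $r$ in Table~\ref{new}.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|r|}\hline
$g\setminus k$&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline\hline
2&15&18&20&22&24&26&28&30&33&35&37&39\\ \hline
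3&24&28&31&34&38&41&44&48&51&54&58&61\\ \hline
4&35&39&44&48&53&58&62&67&71&76&81&85\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Values of $r$ obtained here}\label{new}
\end{table}

For $g=1$, Richert \cite{Ric} obtained $r=2k+1$ in 1969. Irving \cite{Irv} reduced this to $k+C\log k+O(1)$ with $C=3.120\ldots$, and Kao \cite{Kao} lowered the constant to $C=1.187\ldots$. Theorem~\ref{main} gives $C=1$.

For $g\ge2$ the classical bound is $r=2gk+O(g\log gk)$; see \cite{HR,DH}. Franze and Kao \cite[Theorem 1]{FK} extended Irving's method and proved \eqref{count}, for large $k$, with
\begin{equation}\label{FKr}
r=gk+c_1g^{3/2}k^{1/2}+c_2g^2+O(g\log gk),
\end{equation}
where $c_1$ and $c_2$ are positive and bounded. They also computed the values in Table~\ref{old}. Theorem~\ref{main} contains both results. It allows $c_1=c_2=0$ in \eqref{FKr}, and it lowers $32$ of the $34$ tabulated values and matches the other two.

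\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|r|}\hline
$g\setminus k$&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline\hline
2&15&18&21&23&26&29&31&33&36&38&40&43\\ \hline
3&--&30&35&39&43&47&51&55&59&62&66&70\\ \hline
4&--&43&50&56&63&68&74&79&85&90&95&100\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Values of $r$ obtained by Franze and Kao}\label{old}
\end{table}

As in \cite{Irv,Kao,FK}, we sift $H(p)$ by the primes below some $z$ and attach Richert's weight $\log(y/q)/\log y$ to its prime factors $q<y$. We also keep Irving's idea of treating large $q$ by sifting integers $n$ in place of primes $p$. In those papers, however, $n$ is sifted only up to $z$, which loses a factor of order $\log x/\log z$. We sift $n$ as far as the large sieve allows. The result is an inequality of Brun--Titchmarsh type whose denominator, for the right $y$, is exactly $\log(y/q)$, so that it cancels against Richert's weight. The closest precedent we know for handling $n$ and $H(n)$ separately in this problem is the work of Wu and Xi \cite{WX}, who composed linear sieves in the case of a single quadratic.

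It now costs little to take $z$ small, and then crude sieve bounds suffice for the other terms. We derive these from Selberg's weights using only a mean and a variance. This removes the Diamond--Halberstam--Richert sieve used in \cite{FK}, together with its differential-delay equations, the estimates for integrals of their solutions, and the numerical optimization. We quote only three classical results: Mertens' estimate for the roots of a polynomial \eqref{mertens}, the Bombieri--Vinogradov theorem \eqref{BV}, and the large sieve \eqref{LS}.

\section{Sieve Setup}

The letters $p,q,\ell$ denote primes, and $\omega(n)$ and $\Omega(n)$ count the prime factors of $|n|$ without and with multiplicity. Fix a real number $v\ge12g$. Implied constants may depend on $H$ and $v$, and $o(1)$ refers to $x\to\infty$. Put
\begin{equation}\label{parameters}
b=v-2g,\qquad c=\frac v2-2g,\qquad u=c-g,
\end{equation}
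so that $1<u<c<b$, and let
\[
z=x^{1/v},\qquad y=\frac{z^b}{\log x},\qquad P=\prod_{\ell<z}\ell,\qquad X=\li 2x-\li x\sim\frac{x}{\log x}.
\]
We shall study the sifted primes and their distribution in progressions,
\[
\cS=\{x<p\le2x:\ (H(p),P)=1\},\qquad S(q,a)=\#\{p\in\cS:\ p\equiv a\Mod q\}.
\]

Let $\nu_i(q)$ be the number of roots of $h_i$ modulo $q$, and let $\nu=\nu_1+\dots+\nu_g$. By \eqref{local}, no $h_i$ vanishes identically modulo $q$, so $\rho(q)\le\nu(q)\le gk$. Since $h_i$ is irreducible, we have \cite[Proposition 10.1]{DH}
\begin{equation}\label{mertens}
\sum_{q<T}\frac{\nu_i(q)\log q}{q}=\log T+O(1).
\end{equation}
Hence, by partial summation, for fixed $0<\alpha<\beta$ and $F\in C^1[\alpha,\beta]$,
\begin{equation}\label{partial}
\sum_{z^\alpha\le q<z^\beta}\frac{\nu(q)}{q-1}F\Bigl(\frac{\log q}{\log z}\Bigr)=g\int_\alpha^\beta F(t)\frac{dt}{t}+o(1).
\end{equation}
Write $\delta(\ell)=\rho(\ell)/(\ell-1)$, which is less than $1$ by \eqref{local}. As $\rho\le\nu$, partial summation also gives
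\begin{equation}\label{V}
V:=\prod_{\ell<z}(1-\delta(\ell))\gg(\log x)^{-g},
\end{equation}
and
\begin{equation}\label{moments}
\begin{split}
m_1&:=\sum_{\ell<z}\delta(\ell)\log\ell\le g\log z+O(1),\\
m_2&:=\sum_{\ell<z}\delta(\ell)\log^2\ell\le\frac g2\log^2z+O(\log z).
\end{split}
\end{equation}

We use the usual probabilistic model for $(H(p),P)$. Let $D$ be a random divisor of $P$ in which each $\ell<z$ appears independently with probability $\delta(\ell)$. Define $\theta$ multiplicatively on squarefree numbers by $\theta(\ell)=\delta(\ell)/(1-\delta(\ell))$ for $\ell<z$, and $\theta(\ell)=0$ for $\ell\ge z$. Then
\begin{equation}\label{model}
\mathbb{P}(D=d)=V\theta(d)\quad(d\mid P),\qquad \E\log D=m_1,\qquad\Var(\log D)\le m_2 .
\end{equation}

Lastly, let
\[
\Delta(n)=\max_{(a,n)=1}\Bigl|\#\{x<p\le2x:\ p\equiv a\Mod n\}-\frac{X}{\phi(n)}\Bigr|.
\]
The Bombieri--Vinogradov theorem, in the weighted form \cite[Lemma 3.5]{HR}, provides a constant $B$ such that, with $L=x^{1/2}(\log x)^{-B}$,
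\begin{equation}\label{BV}
\sum_{n<L}\mu^2(n)(7gk)^{\omega(n)}\Delta(n)\ll\frac{x}{\log^{g+2}x}.
\end{equation}
By \eqref{V}, this is $o(XV)$.

\section{An Auxiliary Large Sieve}

The large sieve (\cite{MV}; see also \cite[Theorem 7.14]{IK}) states the following. Let $Q\ge1$. If a subset of $N$ consecutive integers avoids $\kappa(\ell)<\ell$ residue classes modulo each prime $\ell\le Q$, then its size is at most
\begin{equation}\label{LS}
\frac{N+Q^2}{G},\qquad\text{where}\quad G=\sum_{n\le Q}\mu^2(n)\prod_{\ell\mid n}\frac{\kappa(\ell)}{\ell-\kappa(\ell)} .
\end{equation}
Our key lemma comes from adding the roots of $H$ to the standard deduction of the Brun--Titchmarsh inequality from \eqref{LS}.

\begin{lemma}\label{BT}
Uniformly for primes $z\le q<y$ and integers $a$,
\[
S(q,a)\le(2+o(1))\frac{xV}{(q-1)\log(y/q)} .
\]
\end{lemma}

\begin{proof}
Take $Q=\exp(m_1)\sqrt{y/q}$. Then $Q\ge1$, and \eqref{moments} gives $Q^2\ll z^{2g}y/q=x/(q\log x)$. Write the primes counted by $S(q,a)$ as $p=a+qj$. The numbers $j$ lie among $N\le x/q+1$ consecutive integers, and $N+Q^2\le(1+o(1))x/q$.

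Let $\ell\le Q$. Then $\ell\nmid p$, and if $\ell<z$ then also $\ell\nmid H(p)$. We may therefore apply \eqref{LS} to the numbers $j$ with
\[
\kappa(\ell)=1+\rho(\ell)\quad(\ell<z),\qquad\kappa(\ell)=1\quad(\ell\ge z,\ \ell\ne q),\qquad\kappa(q)=0.
\]
For every $\ell\ne q$ we have
\[
1+\frac{\kappa(\ell)}{\ell-\kappa(\ell)}=\bigl(1+\theta(\ell)\bigr)\Bigl(1+\frac1{\ell-1}\Bigr).
\]
Thus $G$ is the sum of $\theta(d)/\phi(e)$ over $d\mid P$ and squarefree $e$ with $q\nmid e$ and $[d,e]\le Q$. We keep only the pairs with $de\le Q$. For any $T>0$, grouping integers by their largest squarefree divisor gives
\[
\sum_{\substack{e\le T\\ q\nmid e}}\frac{\mu^2(e)}{\phi(e)}\ge\sum_{\substack{n\le T\\ q\nmid n}}\frac1n\ge\Bigl(1-\frac1q\Bigr)\sum_{n\le T}\frac1n\ge\Bigl(1-\frac1q\Bigr)\log T .
\]
(For $T<1$ the sums are empty and the last expression is negative.) Hence, by \eqref{model},
\[
G\ge\Bigl(1-\frac1q\Bigr)\sum_{d\mid P}\theta(d)\log\frac Qd=\Bigl(1-\frac1q\Bigr)\frac{\log Q-m_1}{V}=\Bigl(1-\frac1q\Bigr)\frac{\log(y/q)}{2V},
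\]
and the lemma follows from \eqref{LS}.
\end{proof}

\section{Selberg's Sieve}

We also need a lower bound for $|\cS|$, and a sharper upper bound for $S(q,a)$ when $q$ is small. The weights below are Selberg's $\Lambda^2$ and $\Lambda^2\Lambda^-$ weights, with a linear cutoff of the kind he used; see \cite{Sel} and the account in \cite{Fra}. The two moments in \eqref{model} are enough to estimate their main terms.

\begin{lemma}\label{selberg}
Suppose that $\log R>m_1$, and put $\eta=m_2/(\log R-m_1)^2$. There are functions $U^\pm(n)=\sum_{d\mid n}\lambda^\pm_d$ on the divisors of $P$ such that $U^-(n)\le\one_{n=1}\le U^+(n)$ and
\[
\E\,U^+(D)\le(1+\eta)V,\qquad\E\,U^-(D)\ge(1-\eta)V .
\]
Moreover $|\lambda_d^\pm|\le7^{\omega(d)}$, with $\lambda^+_d=0$ for $d\ge R^2$ and $\lambda^-_d=0$ for $d\ge R^2z$.
\end{lemma}

\begin{proof}
Let $\psi_\ell(n)=\theta(\ell)-(1+\theta(\ell))\one_{\ell\mid n}$ and $\psi_d=\prod_{\ell\mid d}\psi_\ell$. The variables $\psi_\ell(D)$ are independent, with mean $0$ and variance $\theta(\ell)$. So the $\psi_d(D)$ are orthogonal, and $\E\,\psi_d(D)^2=\theta(d)$. Define
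\[
\zeta(d)=\max\Bigl(0,\log\frac Rd\Bigr),\qquad\Lambda(n)=V\sum_{d\mid P}\zeta(d)\psi_d(n),\qquad Y=\Lambda(1).
\]
By \eqref{model}, $Y=\E\,\zeta(D)\ge\log R-m_1>0$. We take
\[
U^+(n)=\frac{\Lambda(n)^2}{Y^2},\qquad U^-(n)=(1-\omega(n))\frac{\Lambda(n)^2}{Y^2},
\]
which plainly satisfy $U^-(n)\le\one_{n=1}\le U^+(n)$.

On expanding the products $\psi_d$, the coefficient of $\one_{e\mid n}$ in $\Lambda(n)$ is
\[
\mu(e)V\prod_{\ell\mid e}(1+\theta(\ell))\sum_{d\mid P/e}\theta(d)\zeta(de)=\mu(e)\,\E\,\zeta([D,e]).
\]
This vanishes for $e\ge R$, and it is at most $Y$ in absolute value because $\zeta$ is non-increasing. A squarefree $d$ is the least common multiple of exactly $7^{\omega(d)}$ ordered triples, so the claims about $\lambda^\pm_d$ follow.

By orthogonality, $\E\,\Lambda(D)^2=V^2\sum_{d\mid P}\theta(d)\zeta(d)^2=V\,\E\,\zeta(D)^2$. Since $\zeta(D)$ is a $1$-Lipschitz function of $\log D$, its variance is at most $\Var(\log D)\le m_2$. Therefore
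\begin{equation}\label{square}
VY^2\le\E\,\Lambda(D)^2\le V(Y^2+m_2),
\end{equation}
which gives the bound for $U^+$.

If $\ell\mid n$, then $\psi_\ell(n)=-1$, and so $\Lambda(n)=V\sum_{d\mid P/\ell}(\zeta(d)-\zeta(d\ell))\psi_d(n)$. At $n=D$ this last sum is independent of the event $\ell\mid D$. Orthogonality now gives
\[
\E\bigl(\one_{\ell\mid D}\Lambda(D)^2\bigr)=\delta(\ell)V^2\sum_{d\mid P/\ell}\theta(d)\bigl(\zeta(d)-\zeta(d\ell)\bigr)^2\le V\delta(\ell)\log^2\ell .
\]
Summing over $\ell<z$, we find that $\E\bigl(\omega(D)\Lambda(D)^2\bigr)\le Vm_2$. With \eqref{square}, this gives the bound for $U^-$.
\end{proof}

\begin{lemma}\label{small}
Let $\varepsilon(t)=2g/(c-t)^2$. Then
\begin{equation}\label{lower}
|\cS|\ge(1-\varepsilon(1)-o(1))XV .
\end{equation}
Also, uniformly for primes $q=z^t$ with $1\le t<u$, and for integers $a$,
\begin{equation}\label{upper}
S(q,a)\le(1+\varepsilon(t)+o(1))\frac{XV}{q-1}+E_q ,
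\end{equation}
where the numbers $E_q\ge0$ do not depend on $a$ and satisfy $\sum_qE_q=o(XV)$.
\end{lemma}

\begin{proof}
For $1\le t\le u$, take $R=(L/z^t)^{1/2}$ in Lemma~\ref{selberg}. By \eqref{moments},
\[
\log R-m_1\ge\Bigl(\frac{c-t}{2}-o(1)\Bigr)\log z .
\]
As $c-t\ge g$, the lemma applies, with $\eta\le\varepsilon(t)+o(1)$ uniformly in $t$.

In \eqref{upper} we may assume that $q\nmid a$, since otherwise $S(q,a)=0$. For $d\mid P$ and $p>x$, the conditions $p\equiv a\Mod q$ and $d\mid H(p)$ say that $p$ lies in one of $\prod_{\ell\mid d}\rho(\ell)$ reduced classes modulo $dq$. The number of such $p$ in $(x,2x]$ is therefore $\mathbb{P}(d\mid D)X/(q-1)$, with an error of at most $(gk)^{\omega(d)}\Delta(dq)$. Summing $U^+((H(p),P))$ over $p\equiv a\Mod q$, we obtain
\[
S(q,a)\le\frac{X}{q-1}\,\E\,U^+(D)+E_q,\qquad E_q:=\sum_{\substack{d\mid P\\ dq<L}}(7gk)^{\omega(d)}\Delta(dq).
\]
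The products $dq$ are squarefree and distinct, so $\sum_qE_q=o(XV)$ by \eqref{BV}. This proves \eqref{upper}.

For \eqref{lower}, take $t=1$ and sum $U^-((H(p),P))$ over all $x<p\le2x$ in the same way. The main term is $X\,\E\,U^-(D)$, and the moduli satisfy $d<R^2z=L$, so \eqref{BV} applies again.
\end{proof}

\section{Richert's Weights}

Following Richert \cite{Ric}, we control $\Omega(H(p))$ through the sum
\[
W=\sum_{z\le q<y}\frac{\log(y/q)}{\log y}\sum_{i=1}^g\#\{p\in\cS:\ q\mid h_i(p)\}.
\]

\begin{lemma}\label{richert}
There is a set $\cS^*\subseteq\cS$ with $|\cS\setminus\cS^*|=o(XV)$ such that
\[
\sum_{p\in\cS^*}\Omega(H(p))\le\Bigl(\frac{gkv}{b}+o(1)\Bigr)|\cS^*|+W .
\]
\end{lemma}

\begin{proof}
Form $\cS^*$ by deleting those $p$ for which $q^2\mid h_i(p)$ for some $i$ and some $z\le q<y$. Each $h_i$ has nonzero discriminant, and so has at most $k$ roots modulo $q^2$ once $q$ is large. The number of deleted primes is thus
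\[
\ll\sum_{z\le q<y}\Bigl(\frac{x}{q^2}+1\Bigr)\ll\frac xz+y=o(XV).
\]
For $p\in\cS^*$ we have
\[
\Omega(h_i(p))-\frac{\log|h_i(p)|}{\log y}=\sum_{q^j\,\|\,h_i(p)}j\,\frac{\log(y/q)}{\log y}\le\sum_{\substack{z\le q<y\\ q\mid h_i(p)}}\frac{\log(y/q)}{\log y},
\]
because the terms with $q\ge y$ are not positive. Since $\log|h_i(p)|/\log y=kv/b+o(1)$, the lemma follows on summing over $i$ and $p$.
\end{proof}

\section{Estimating the Weighted Sum}

\begin{lemma}\label{W}
We have $W\le(gK+o(1))XV$, where $K=K_1+K_2+K_3$ and
\[
K_1=\log u-\frac{u-1}{b},\qquad K_2=\frac2c+\frac{4g\log c}{c^2},\qquad K_3=\frac{2v}{b}\log\frac bu .
\]
\end{lemma}

\begin{proof}
The inner sum in $W$ is at most $\nu(q)\max_aS(q,a)$. By Lemma~\ref{BT},
\[
\frac{\log(y/q)}{\log y}\,S(q,a)\le(2+o(1))\frac{xV}{(q-1)\log y}=\Bigl(\frac{2v}{b}+o(1)\Bigr)\frac{XV}{q-1}.
\]
So, by \eqref{partial}, the primes $z^u\le q<y$ contribute at most $(gK_3+o(1))XV$.

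A prime $q=z^t$ has weight at most $1-t/b$. By \eqref{upper} and \eqref{partial}, the primes $z\le q<z^u$ therefore contribute at most $(gI+o(1))XV$, where
\[
I=\int_1^u\Bigl(1-\frac tb\Bigr)(1+\varepsilon(t))\frac{dt}{t}\le K_1+2g\int_1^u\frac{dt}{t(c-t)^2}.
\]
Since $c-u=g$, partial fractions give
\[
2g\int_1^u\frac{dt}{t(c-t)^2}=\frac{2g}{c}\Bigl(\frac1g-\frac1{c-1}\Bigr)+\frac{2g}{c^2}\log\frac{u(c-1)}{g}\le K_2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $c\ge4g$, we have $\varepsilon(1)<1$. Hence \eqref{lower} and Lemma~\ref{richert} give
\[
|\cS^*|\ge(1-\varepsilon(1)-o(1))XV\gg\frac{x}{\log^{g+1}x}.
\]
By Lemmas~\ref{richert} and~\ref{W}, the mean of $\Omega(H(p))$ over $\cS^*$ is at most $M+o(1)$, where
\begin{equation}\label{M}
M=\frac{gkv}{b}+\frac{gK}{1-\varepsilon(1)} .
\end{equation}
The proportion of $p\in\cS^*$ with $\Omega(H(p))\ge r+1$ is then at most $M/(r+1)+o(1)$. Thus \eqref{count} holds for every integer $r$ with $r+1>M$, and it remains only to choose $v$.

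To prove \eqref{r}, take $v=12gk$, so that $b=2g(6k-1)$, $c=g(6k-2)\ge4gk$ and $u=g(6k-3)$. Then
\[
\frac{gkv}{b}\le gk+\frac g5,\quad K_1<\log(6gk),\quad K_2\le\frac12+\frac{\log c}{c}<1,\quad K_3\le\frac{12}{5}\log\frac{10}{3}<3 .
\]
In particular $K<\log(gk)+6\le6gk$. Also $c-1\ge3gk$, so $\varepsilon(1)\le2/(9gk)$ and
\[
\frac{K}{1-\varepsilon(1)}\le K\Bigl(1+\frac{2}{7gk}\Bigr)<\log(gk)+6+\frac{12}{7}.
\]
As $\frac15+6+\frac{12}{7}<8$, we get $M<gk+g\log(gk)+8g$, as required.

For the whole of Table~\ref{new}, take $v=60$. The quantities in \eqref{M} are as follows, with all decimals rounded up.
\begin{center}
\vspace{6pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$g$&$b$&$c$&$u$&$K_1$&$K_2$&$K_3$&$1-\varepsilon(1)$&upper bound for $M$\\ \hline\hline
2&56&26&24&2.768&0.116&1.816&$621/625$&$15k/7+9.47$\\ \hline
3&54&24&21&2.675&0.150&2.099&$523/529$&$10k/3+14.95$\\ \hline
4&52&22&18&2.564&0.194&2.449&$433/441$&$60k/13+21.22$\\ \hline
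\end{tabular}
\vspace{6pt}
\end{center}
The entries of Table~\ref{new} are the integer parts of the expressions in the last column. \qed

\section{Concluding Remarks}

The degrees of the $h_i$ matter only through their sum. If they are unequal, the same proof gives \eqref{count} with $r=\lfloor\deg H+g\log\deg H+8g\rfloor$.

We have not optimized $u$ or $v$. For $k\le2$, where \cite{FK} gives no new values, the classical tables in \cite[pp.~149--150]{DH} are better than the three linear bounds above. For $g=1$ and small $k$, the values in \cite{Kao} are better than \eqref{r}.

\begin{thebibliography}{99}

\bibitem{DH} H.~G. Diamond and H.~Halberstam, \emph{A Higher-Dimensional Sieve Method}, with an appendix by W.~F. Galway, Cambridge Tracts in Math. 177, Cambridge Univ. Press, 2008.

\bibitem{Fra} C.~S. Franze, \emph{Sifting limits for the $\Lambda^2\Lambda^-$ sieve}, arXiv:1012.3809.

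\bibitem{FK} C.~S. Franze and P.~H. Kao, \emph{Almost-prime values of reducible polynomials at prime arguments}, arXiv:1812.11280.

\bibitem{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Irv} A.~J. Irving, \emph{Almost-prime values of polynomials at prime arguments}, Bull. Lond. Math. Soc. \textbf{47} (2015); arXiv:1410.3333.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Kao} P.-H. Kao, \emph{Almost-prime polynomials with prime arguments}, arXiv:1606.03505.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973).

\bibitem{Ric} H.-E. Richert, \emph{Selberg's sieve with weights}, Mathematika \textbf{16} (1969), 1--22.

\bibitem{Sel} A.~Selberg, \emph{Lectures on sieves}, in Collected Papers, Vol.~II, Springer, 1991.

\bibitem{WX} J.~Wu and P.~Xi, \emph{Quadratic polynomials at prime arguments}, Math. Z. \textbf{285} (2017).

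\end{thebibliography}

\end{document}
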